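# Largest hyperbolic actions of acylindrically hyperbolic groups and 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every countable acylindrically hyperbolic group acts properly on a product of two hyperbolic spaces, with a cobounded action on each factor. Hence such a group has a largest cobounded hyperbolic action if and only if it is word hyperbolic. We then determine exactly which finitely generated 3-manifold groups have a largest hyperbolic action, with no assumption on orientability, irreducibility or boundary.

## 1. Introduction

Abbott, Balasubramanya and Osin [ABO] organized the cobounded actions of a group $G$ on hyperbolic spaces into a poset $\mathcal H(G)$. The group is *$\mathcal H$-accessible* if this poset has a largest element. We call $\mathcal H(G)$ *directed* if any two elements have a common upper bound. Word hyperbolic groups are $\mathcal H$-accessible, and $\mathcal H$-accessibility implies directedness.

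### Previous results

Abbott and Rasmussen [AR] proved $\mathcal H$-inaccessibility for several families. These include most mapping class groups, non-free right-angled Artin groups, and the fundamental groups of cusped hyperbolic 3-manifolds, Anosov torus bundles, and flip graph manifolds with at least two pieces. Abbott and Hume [AH] gave examples among small cancellation groups.

The strongest results I know for 3-manifolds are due to Abbott, Nguyen and Rasmussen [ANR]. Their main theorem concerns a compact, orientable, irreducible, non-geometric 3-manifold $M$ with empty or toroidal boundary. It says that $\pi_1M$ is $\mathcal H$-inaccessible if the torus decomposition contains one of the following:

- a hyperbolic piece containing a boundary torus of $M$;
- two hyperbolic pieces glued along a torus;
- an isolated Seifert piece with orientable hyperbolic base;
- a maximal graph manifold component with at least two pieces, all with orientable hyperbolic base.

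They also treat some geometric manifolds and manifolds with higher genus boundary. For general non-geometric manifolds, and for Croke–Kleiner admissible groups, they obtain inaccessibility only after passing to a finite-index subgroup. They ask whether graph manifolds with a single piece have $\mathcal H$-inaccessible groups [ANR, Question 1.7].

Tao and Wan [TW] study proper actions on finite products of hyperbolic spaces with cobounded factors. They construct such actions, up to finite index, for many 3-manifold groups and for relatively hyperbolic groups whose peripheral subgroups already have suitable ones.

### New results

**Theorem A.** *Let $G$ be a countable acylindrically hyperbolic group. There are generating sets $A,B$ such that $\operatorname{Cay}(G,A)$ is a quasi-tree, $\operatorname{Cay}(G,B)$ is hyperbolic, and*
$$\{g\in G: |g|_A\le R,\ |g|_B\le R\}$$
*is finite for every $R$.*

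**Theorem B.** *For a countable acylindrically hyperbolic group $G$, the following are equivalent: $G$ is $\mathcal H$-accessible; $\mathcal H(G)$ is directed; $G$ is word hyperbolic.*

**Theorem C.** *Let $M$ be any connected 3-manifold with finitely generated fundamental group $G$. Then $G$ is $\mathcal H$-accessible if and only if it is one of the following:*

- *(a) a word hyperbolic group, possibly finite or virtually cyclic;*
- *(b) the fundamental group of a closed flat 3-manifold with holonomy $\mathbb Z/3$, $\mathbb Z/4$ or $\mathbb Z/6$;*
- *(c) the fundamental group of a closed Nil manifold with base orbifold $S^2(3,3,3)$, $S^2(2,4,4)$ or $S^2(2,3,6)$;*
- *(d) the fundamental group of a closed Sol manifold with first Betti number zero.*

*In cases (b), (c), (d), the poset $\mathcal H(G)$ has $2$, $1$, $2$ elements respectively. If $G$ is not on the list, then $\mathcal H(G)$ is not directed.*

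**Corollary D.** *The following groups are $\mathcal H$-inaccessible.*

1. *The fundamental group of every compact, orientable, irreducible, non-geometric 3-manifold with empty or toroidal boundary.*
2. *Every Croke–Kleiner admissible group.*
3. *$\operatorname{Out}(F_n)$ for $n\ge3$, and every countable non-hyperbolic group that is hyperbolic relative to finitely many proper subgroups.*

Part 1 removes all conditions on the torus decomposition from the main theorem of [ANR] and answers their Question 1.7. Part 2 removes the passage to a subgroup from their Theorem 1.4.

It is also asked in [ANR] whether inaccessibility passes from a finite-index normal subgroup to the whole group. The groups (b)–(d) show that it does not. Accessibility does pass in this direction [Ba2].

### Method

The arguments of [ANR] compare two commuting loxodromic elements. Our proof of Theorem A uses no commuting elements. We start from an acylindrical Cayley quasi-tree and rescale its edges by $e^{\beta}$, where $\beta$ is a small quasimorphism. The group acts on the rescaled graph by uniform quasi-similarities, and a hyperbolic cone over this graph gives $B$ (Section 4). The main point is properness, which comes from a doubling argument for excursions of paths (Section 3).

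## 2. Conventions and quoted results

Generating sets are symmetric and may be infinite. We write $|g|_X$ for word length, and $\asymp$ for equality up to multiplicative and additive constants.

A generating set $Y$ *dominates* $X$ if $\sup_{y\in Y}|y|_X<\infty$. The poset $\mathcal H(G)$ consists of the generating sets with hyperbolic Cayley graph, modulo mutual domination. Its elements are called *hyperbolic structures*. A cobounded action on a geodesic hyperbolic space with basepoint $o$ gives a structure $X$ with $|g|_X\asymp d(o,go)$ [ABO, Section 3].

**Observation 2.1.** Let $X,Y$ be hyperbolic structures such that $|\cdot|_X+|\cdot|_Y$ has finite sublevel sets. Any generating set dominating both is finite. So if $G$ is not word hyperbolic, $X$ and $Y$ have no common upper bound in $\mathcal H(G)$.

An action is *acylindrical* if for every $c$ there are $k,n$ such that, whenever $d(x,y)\ge k$, at most $n$ elements move both $x$ and $y$ by at most $c$. A group is *acylindrically hyperbolic* if it has a non-elementary acylindrical action on a hyperbolic space.

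Theorem A uses the following four results.

**(F1)** [Ba1, Theorem 1.2] An acylindrically hyperbolic group has a generating set $A$ such that $\operatorname{Cay}(G,A)$ is a quasi-tree on which the action is non-elementary and acylindrical.

**(F2)** [BF, Sections 2–3] For such an $A$, there is a non-zero homogeneous quasimorphism $\beta\colon G\to\mathbb R$ with $|\beta(g)|\le|g|_A$. Indeed, the counting quasimorphisms of [BF] are differences of two functions with values in $[0,|g|_A]$. One of them is unbounded on a cyclic subgroup, and we take its homogenization.

**(F3)** [Ma, Theorem 4.6] In a quasi-tree there is a constant $\mu$ such that any two points $x,y$ have a midpoint $m$ for which every path from $x$ to $y$ passes within $\mu$ of $m$.

**(F4)** A metric space satisfying Gromov's four-point condition embeds isometrically in a geodesic hyperbolic space [BS, Theorem 4.1]. A geodesic space that embeds quasi-isometrically in a geodesic hyperbolic space is hyperbolic [BH, III.H.1.9].

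The applications use two more.

**(F5)** A group that is not virtually cyclic is acylindrically hyperbolic if it has a loxodromic WPD element for some action on a hyperbolic space [Os, Theorem 1.2]. This applies to any metrically proper action with a loxodromic element. It also applies to a finitely generated group acting on a tree without a global fixed point, provided all sufficiently long segments have finite pointwise stabilizers [MO, Section 4].

**(F6)** [AR, Lemma 1.4] Let $a,b\in G$ commute. Suppose that $a$ is loxodromic and $b$ is elliptic for one hyperbolic structure, and that $b$ is loxodromic for another. Then the two structures have no common upper bound.

## 3. A finiteness property of acylindrical quasi-trees

Let $G$ be countable and let $A$ be as in (F1), with $1\notin A$. In this section $|g|=|g|_A$, and paths are edge paths in $\operatorname{Cay}(G,A)$.

The *label* of a path $(g_0,\dots,g_n)$ is the group element $g_0^{-1}g_n$. For an integer $r\ge1$, an *$r$-excursion* is a path with at least one edge such that $|g_0|=|g_n|=r$ and $|g_i|\ge r$ for all $i$.

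**Lemma 3.1.** *The label of every excursion has length at most $D:=6\mu$.*

*Proof.* Let $x,y$ be the endpoints of an $r$-excursion. Put $\ell=d(x,y)$, and let $m$ be the midpoint given by (F3). The union of geodesics $[x,1]\cup[1,y]$ contains a point $p$ within $\mu$ of $m$, say with $p\in[x,1]$. Then $d(x,p)\ge\ell/2-\mu$, so
$$d(1,m)\le r-\ell/2+2\mu.$$
The excursion also passes within $\mu$ of $m$, and it stays at distance at least $r$ from $1$. Hence $r\le r-\ell/2+3\mu$. ∎

By acylindricity, there is an integer $k\ge1$ such that
$$S(u)=\{g\in G: |g|\le2D,\ |u^{-1}gu|\le2D\}$$
is finite whenever $|u|\ge k$. Fix $\varepsilon>0$ with
$$e^{\varepsilon k}<2. \tag{1}$$
Since $A$ is countable, we can choose $w\colon A\to[1,\infty)$ with finite sublevel sets and $w(a^{-1})=w(a)$. Define
$$\operatorname{cost}(g_0,\dots,g_n)=\sum_{i=1}^n w(g_{i-1}^{-1}g_i)\,e^{-\varepsilon\min(|g_{i-1}|,|g_i|)}.$$
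This is a weighted version of Floyd's rescaling [Fl].

**Proposition 3.2.** *For every $R$, only finitely many $g\in G$ with $|g|\le R$ can be joined to $1$ by a path of cost at most $R$.*

*Proof.* We may assume $R$ is a positive integer. All paths below have cost at most $R$. Call an infinite sequence of paths *wild* if their labels are pairwise distinct. Subsequences of wild sequences are wild.

**Step 1: cutting at level $s$.** Let $s$ be a positive integer, and let $q$ be a path whose endpoints satisfy $|\cdot|<s$. Call an edge of $q$ *low* if at least one of its endpoints satisfies $|\cdot|<s$.

A low edge with label $a$ costs at least $w(a)e^{-\varepsilon s}$. So $q$ has at most $Re^{\varepsilon s}$ low edges, counted with multiplicity. Their labels lie in the finite set $\{a:w(a)\le Re^{\varepsilon s}\}$.

Each maximal subpath made of non-low edges is preceded and followed by a low edge, and is therefore an $s$-excursion. Thus $q$ is a concatenation of at most $2Re^{\varepsilon s}$ *pieces*, each a low edge or an $s$-excursion.

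Now let $(q_n)$ be a wild sequence of such paths. Every sequence in $G$ has a constant or an injective subsequence. After passing to a subsequence, we may therefore assume that:

- the number of pieces, and the type of the $i$-th piece, do not depend on $n$;
- for each $i$, the $i$-th pieces either have constant label or form a wild sequence.

At least one sequence of pieces is wild, since otherwise $q_n$ would have constant label. A wild sequence of pieces consists of $s$-excursions, since low edges have only finitely many possible labels.

**Step 2: doubling.** Suppose $(q_n)$ is a wild sequence of $r$-excursions, and apply Step 1 with $s=r+k$. We claim that at least two of the sequences of pieces are wild.

Suppose exactly one is. Let $c_n$ be the label of $q_n$, and let $c_n'$ be the label of its wild piece. Then
$$c_n=u\,c_n'\,v$$
with $u,v$ independent of $n$. The element $u$ labels a path from the sphere of radius $r$ to the sphere of radius $r+k$, so $|u|\ge k$. Lemma 3.1 gives $|c_n|,|c_n'|\le D$.

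Fix an index $m$. For every $n$ we have
$$|c_nc_m^{-1}|\le2D,\qquad |u^{-1}c_nc_m^{-1}u|=|c_n'(c_m')^{-1}|\le2D.$$
So the infinitely many distinct elements $c_nc_m^{-1}$ lie in the finite set $S(u)$. This contradiction proves the claim.

**Step 3: conclusion.** If the proposition fails, there is a wild sequence $(p_n)$ whose endpoints satisfy $|\cdot|<r_0:=R+1$. By Step 1, a subsequence contains a wild sequence of $r_0$-excursions.

Fix $j\ge1$. Apply Step 2 a total of $2^j-1$ times, passing to a subsequence each time. We find that some $p_n$ contains $2^j$ non-overlapping subpaths that are $(r_0+jk)$-excursions. The first edge of each costs at least $e^{-\varepsilon(r_0+jk)}$. Therefore
$$R\ge e^{-\varepsilon r_0}\bigl(2e^{-\varepsilon k}\bigr)^j.$$
For large $j$ this contradicts (1). ∎

## 4. A hyperbolic structure from a quasimorphism

The next construction works for any group $G$, any generating set $A$, and any symmetric function $w\colon A\to[1,\infty)$.

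Let $\beta$ be a non-zero homogeneous quasimorphism on $G$ with defect $\Delta$, and put $h(x)=e^{\beta(x)}$. Give the edge $\{x,xa\}$ of $\operatorname{Cay}(G,A)$ the length
$$w(a)\max\{h(x),h(xa)\}.$$
Let $\rho(x,y)$ be the infimum of the lengths of edge paths from $x$ to $y$. This is a metric on $G$, since $\rho(x,y)\ge h(x)$ when $x\ne y$.

**Proposition 4.1.** *There are a generating set $B$ and a constant $L$ such that $\operatorname{Cay}(G,B)$ is hyperbolic and $\rho(1,g)\le e^{L|g|_B}$ for all $g\in G$.*

*Proof.* Set
$$\sigma(x,y)=\rho(x,y)+\max\{h(x),h(y)\},\qquad d_0(x,y)=\log\frac{\sigma(x,y)^2}{h(x)h(y)}.$$
This is the hyperbolic cone formula of Bonk and Schramm [BS, Section 7], applied to the points $(x,h(x))$. We first recall the standard check that it gives a hyperbolic metric.

**Step 1: $d_0$ is a metric satisfying the four-point condition.** The function $d_0$ is symmetric, vanishes exactly on the diagonal, and satisfies
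$$d_0(x,y)\ge|\beta(x)-\beta(y)|. \tag{2}$$
Expanding the product gives
$$\sigma(x,y)\sigma(y,z)\ge h(y)\bigl(\rho(x,y)+\rho(y,z)+\max\{h(x),h(z)\}\bigr)\ge h(y)\sigma(x,z).$$
This is the triangle inequality for $d_0$.

The function $\sigma$ also satisfies the triangle inequality. It follows that
$$\sigma(x,y)\sigma(z,u)\le4\max\{\sigma(x,z)\sigma(y,u),\ \sigma(x,u)\sigma(y,z)\}.$$
Indeed, by symmetry we may assume that $\sigma(x,z)$ is the smallest of the four factors on the right. Then $\sigma(x,y)\le2\sigma(y,z)$ and $\sigma(z,u)\le2\sigma(x,u)$. Taking logarithms gives
$$d_0(x,y)+d_0(z,u)\le\max\{d_0(x,z)+d_0(y,u),\ d_0(x,u)+d_0(y,z)\}+2\log4.$$

**Step 2: an invariant metric.** Left translation by $g$ multiplies each value of $h$ by a factor in $[e^{-\Delta}h(g),e^{\Delta}h(g)]$. The same therefore holds for edge lengths, for $\rho$, and for $\sigma$. Hence
$$|d_0(gx,gy)-d_0(x,y)|\le4\Delta.$$
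So $d_1(x,y)=\sup_{g\in G}d_0(gx,gy)$ is a left-invariant metric with $d_0\le d_1\le d_0+4\Delta$. It satisfies the four-point condition with a larger constant.

**Step 3: comparison with a word metric.** Choose $t\in G$ with $\beta(t)\ge\Delta+1$, and put
$$C_1=e^\Delta\rho(1,t),\qquad C_2=e^\Delta h(t).$$
For $x\in G$, write $x_i=xt^i$. Then
$$e\cdot h(x_i)\le h(x_{i+1})\le C_2h(x_i),\qquad \rho(x_i,x_{i+1})\le C_1h(x_i).$$
Summing a geometric series gives $\rho(x,x_n)\le C_1h(x_n)$ for all $n\ge0$.

Given $x,y\in G$, let $s=\sigma(x,y)$, so that $s\ge h(x),h(y)$. Let $n,m\ge0$ be minimal with $h(x_n)\ge s$ and $h(y_m)\ge s$. Both of these values lie in $[s,C_2s]$. Moreover,
$$n+m\le\log\frac{s}{h(x)}+\log\frac{s}{h(y)}+2=d_0(x,y)+2.$$
Put $C_3=2C_1C_2+1+C_2$. The triangle inequality for $\rho$ gives $\sigma(x_n,y_m)\le C_3s$. Hence $d_0(x_n,y_m)\le2\log C_3$.

Define
$$L=\max\{d_1(1,t),\ 2\log C_3+4\Delta\},\qquad B=\{g:d_1(1,g)\le L\}.$$
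Consecutive terms of the chain $x_0,\dots,x_n,y_m,\dots,y_0$ are at $d_1$-distance at most $L$. Thus $B$ generates $G$, and
$$L^{-1}d_1(x,y)\le|x^{-1}y|_B\le d_1(x,y)+3.$$
By (F4), $\operatorname{Cay}(G,B)$ is hyperbolic.

Finally, $h(1)=1$, and (2) gives $h(g)\le e^{d_0(1,g)}$. Therefore
$$\rho(1,g)^2\le h(g)e^{d_0(1,g)}\le e^{2d_0(1,g)}\le e^{2L|g|_B}.\qquad ∎$$

**Proof of Theorem A.** Take $A,\varepsilon,w$ as in Section 3. Rescale the quasimorphism in (F2) so that $|\beta(g)|\le\varepsilon|g|_A$. Then $h(x)\ge e^{-\varepsilon|x|_A}$, so the rescaled length of any path is at least its cost.

Let $B,L$ be given by Proposition 4.1. If $|g|_B\le R$, then $g$ is joined to $1$ by a path of cost at most $e^{LR}+1$. By Proposition 3.2, only finitely many such $g$ also satisfy $|g|_A\le R$. ∎

**Proof of Theorem B.** If $G$ is word hyperbolic, a finite generating set gives a largest structure. A poset with a largest element is directed. If $\mathcal H(G)$ is directed, then $G$ is word hyperbolic by Theorem A and Observation 2.1. ∎

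**Remark.** Countability cannot be dropped. Every isometric action of $\operatorname{Sym}(\mathbb N)$ has bounded orbits, by the results of [Be]. So in the acylindrically hyperbolic group $\operatorname{Sym}(\mathbb N)*\operatorname{Sym}(\mathbb N)$, the union of the two factors is a largest hyperbolic structure.

## 5. Three-manifold groups

We use the standard theory of 3-manifolds, including geometrization; see [AFW, Sc2].

### 5.1. Three group-theoretic lemmas

A hyperbolic structure is *lineal* if its Cayley graph is a quasi-line.

**Lemma 5.1.** *Let $K$ be a finite-index normal subgroup of $G$. Let $q$ be a non-zero homogeneous quasimorphism on $K$ with $|q(gxg^{-1})|=|q(x)|$ for all $g\in G$ and $x\in K$. Then $G$ has a lineal structure $X$ with $|x|_X\asymp|q(x)|$ on $K$.*

*Proof.* By [ABO, Lemma 4.15], for large $C$ the set $X_0=\{x\in K:|q(x)|<C\}$ generates $K$, and $q$ is a quasi-isometry from its word metric to $\mathbb R$. The set $X_0$ is invariant under conjugation by $G$.

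Let $F$ be a finite transversal containing $1$, and put $X=X_0\cup F^{\pm1}$. For $f\in F$ and $x\in X$, write $fx=yf'$ with $y\in K$ and $f'\in F$. If $x\in X_0$, then $y=fxf^{-1}\in X_0$. Otherwise there are only finitely many possibilities for $y$. Rewriting words one letter at a time gives $|\cdot|_{X_0}\le C'|\cdot|_X$ on $K$. So the inclusion of $K$ in $G$ is a quasi-isometry for these word metrics. ∎

The next lemma extends the argument for central extensions in [ANR, Section 4.1].

**Lemma 5.2.** *Suppose $G$ has an infinite cyclic normal subgroup $Z=\langle z\rangle$ with $G/Z$ non-elementary word hyperbolic. Then $\mathcal H(G)$ is not directed.*

*Proof.* The centralizer $K$ of $Z$ has index at most two. Every central extension of a hyperbolic group by $\mathbb Z$ is defined by a bounded cocycle [NR]. For a corresponding section $s\colon K/Z\to K$, the map $z^ns(x)\mapsto n$ is a quasimorphism. Its homogenization $q_0$ satisfies $q_0(z)=1$.

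If $K=G$, put $q=q_0$. Otherwise choose $g\notin K$ and put $q(x)=q_0(x)-q_0(gxg^{-1})$. Homogeneous quasimorphisms are conjugation invariant and $g^2\in K$, so $q(gxg^{-1})=-q(x)$. Also $q(z)=2$. In both cases Lemma 5.1 gives a structure for which $z$ is loxodromic.

For the action on a locally finite Cayley graph of $G/Z$, the element $z$ is elliptic and some $a\in K$ is loxodromic. Now apply (F6). ∎

For a virtually polycyclic group $G$, let $V(G)$ be the direct limit of $\operatorname{Hom}(K,\mathbb R)$ over the finite-index subgroups $K$, under restriction. The group $G$ acts on this vector space by conjugation.

**Lemma 5.3.** *Let $G$ be virtually polycyclic. Suppose that $G$ is virtually nilpotent or that $b_1(G)=0$. Then $\mathcal H(G)$ consists of a least element and an antichain indexed by the $G$-invariant lines in $V(G)$.*

*In particular, $G$ is $\mathcal H$-accessible if there is at most one invariant line, and $\mathcal H(G)$ is not directed otherwise.*

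*Proof.* We use Gromov's classification of actions; see [CCMT, Section 3] and [ABO, Section 4]. The bounded structure is the least element. Every other structure is of one of three types.

- It is of general type, and then $G$ contains a non-abelian free group.
- It is quasi-parabolic, and then $G$ contains a free subsemigroup of rank two and has a non-zero homogeneous Busemann quasimorphism.
- It is lineal, say $X$. Then the subgroup fixing both ends has index at most two, and its Busemann quasimorphism $\chi$ satisfies $|\chi|\asymp|\cdot|_X$.

Our group is amenable, so the first type does not occur, and all the quasimorphisms above are homomorphisms. Either hypothesis on $G$ then excludes the second type.

Suppose non-zero homomorphisms $\chi,\chi'$ on a finite-index subgroup $K$ satisfy $|\chi'|\le C|\chi|+C$. By homogeneity and density of rational points, $|\chi'|\le C|\chi|$ on $H_1(K;\mathbb R)$. So $\chi$ and $\chi'$ are proportional.

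Thus each lineal structure determines a line $\mathbb R\chi\subset V(G)$, and comparable lineal structures determine the same line. Structures with the same line are equivalent, since their word lengths are comparable on a finite-index subgroup. The line is $G$-invariant, because conjugation by a fixed element changes word length by a bounded amount.

Conversely, let $\mathbb R\chi$ be invariant, with $\chi$ defined on a finite-index normal subgroup $K$. The action on this line factors through $G/K$, so it is by signs. Lemma 5.1 gives the corresponding lineal structure. ∎

### 5.2. A trichotomy

Let $G=\pi_1M$ be finitely generated. By Scott's core theorem [Sc1], we may assume that $M$ is compact.

When $G$ is one-ended, we use the following notation. Let $G^+\le G$ be the orientation subgroup, of index at most two. Let $N$ be the corresponding cover of $M$ with all boundary spheres coned off. Since $\pi_1N=G^+$ is one-ended, $N$ is irreducible with incompressible, possibly empty, boundary. In particular, $\widetilde N$ is contractible and $G^+$ is torsion-free.

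The action of the deck group $G/G^+$ extends over the cones, and $G$ is the group of all lifts of this action to $\widetilde N$. Elements outside $G^+$ reverse orientation. Only cone points can have non-trivial stabilizers, and these stabilizers have order at most two.

For orientable manifolds, the following trichotomy is essentially due to Minasyan and Osin [MO]. We adapt their use of the JSJ tree to include the non-orientable case.

**Proposition 5.4.** *One of the following holds:*

- *(I) $G$ is acylindrically hyperbolic;*
- *(II) $G$ has an infinite cyclic normal subgroup with non-elementary word hyperbolic quotient;*
- *(III) $G$ is virtually polycyclic.*

*Proof.* Assume (III) fails. If $G$ has more than one end, then (I) follows from Stallings' theorem and (F5). So assume $G$ is one-ended.

Let $W=N$ if $N$ is closed, and let $W$ be the double of $N$ otherwise. Then $W$ is closed, orientable and irreducible, and $G/G^+$ acts on it. Let $E$ be the group of all lifts of this action to $\widetilde W$. It contains $\Pi=\pi_1W$ with index at most two. Since $W$ retracts onto $N$, each component of the preimage of $N$ is a copy of $\widetilde N$. We identify $G$ with the stabilizer in $E$ of one such component, so that $G\cap\Pi=G^+$.

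Let $T$ be the Bass–Serre tree of the JSJ decomposition of $W$, possibly a point. By [WZ, Lemma 2.4], either $W$ is finitely covered by a torus bundle, or all sufficiently long segments of $T$ have trivial pointwise stabilizer in $\Pi$. The first alternative is excluded because (III) fails.

The action on $T$ extends to $E$. To see this, assume $T$ is not a point. Conjugation by $\gamma\in E$ is an automorphism of $\Pi$ induced by a homeomorphism of $W$. The JSJ tori are unique up to isotopy, so some automorphism of $T$ is equivariant with respect to it. This automorphism of $T$ is unique, since only the identity commutes with a minimal non-elementary action on a tree. Uniqueness shows that these automorphisms define an action of $E$. Long segments have pointwise stabilizers of order at most two in $E$.

If $G$ fixes no point of $T$, then (I) holds by (F5). Otherwise $G$ fixes a vertex $v$, because edge stabilizers are virtually abelian. The group $P=\Pi_v$ is normal of index at most two in $E_v$. It is the fundamental group of a finite-volume hyperbolic manifold or of a Seifert manifold.

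In the hyperbolic case, Mostow–Prasad rigidity extends the action of $P$ on $\mathbb H^3$ to $E_v$. The extended action is metrically proper, since $P$ has finite index. The discrete group $G^+$ is not virtually abelian, so it contains a loxodromic element. Hence (I) holds by (F5).

In the Seifert case, the base orbifold is hyperbolic, because $P$ is not virtually polycyclic. Let $F\cong\mathbb Z$ be the fibre subgroup. Then $P/F$ is a non-elementary discrete subgroup of $\operatorname{Isom}(\mathbb H^2)$, so it has no non-trivial cyclic normal subgroup. Hence $F$ is characteristic in $P$, and $Z=F\cap G$ is normal in $G$.

The group $G^+/Z$ is a finitely generated discrete subgroup of $\operatorname{Isom}(\mathbb H^2)$. So $G/Z$ is word hyperbolic, and it is non-elementary because (III) fails. We obtain (I) if $Z=1$, and (II) otherwise. ∎

### 5.3. Proof of Theorem C

Word hyperbolic groups are $\mathcal H$-accessible, so assume $G$ is not word hyperbolic. In cases (I) and (II) of Proposition 5.4, the poset $\mathcal H(G)$ is not directed, by Theorem B and Lemma 5.2.

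It remains to treat virtually polycyclic groups that are not virtually cyclic. These include all the groups (b)–(d). They are one-ended, so the notation $G^+,N$ applies. Either $N$ has boundary, or it is a closed flat, Nil or Sol manifold.

We first record a fact about torsion.

> $(*)$ Every non-trivial torsion element $g\in G$ is an orientation-reversing involution with finite centralizer.

Since $G^+$ is torsion-free, $g\notin G^+$ and $g^2=1$. By Smith theory, its fixed set in the contractible manifold $\widetilde N$ is non-empty and connected. The fixed set consists of cone points, so it is a single point. The centralizer fixes this point and is therefore finite. This proves $(*)$.

**Case 1: $\partial N\ne\emptyset$.** Here $G^+$ has cohomological dimension at most two, so it is $\mathbb Z^2$ or the Klein bottle group. Thus $\dim V(G)=2$.

If $G^+=\mathbb Z^2$, then $G$ acts on $V(G)$ through a group of order at most two. In the Klein bottle case, $G^+$ acts through a single reflection, and $G$ preserves both of its eigenlines. Either way there are at least two invariant lines. By Lemma 5.3, $\mathcal H(G)$ is not directed.

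**Case 2: $N$ is flat.** We use the classification of the ten closed flat 3-manifolds [Wo, Section 3.5]. Seven have holonomy $1$, $\mathbb Z/2$ or $(\mathbb Z/2)^2$. These holonomy representations are diagonalizable over $\mathbb R$, so they have at least three invariant lines. The other three have groups $\mathbb Z^2\rtimes_\varphi\mathbb Z$ with $\varphi$ of order $3$, $4$ or $6$. Their holonomy has exactly one invariant line.

If $G$ is torsion-free, it is one of these ten groups by Bieberbach's theorems. Lemma 5.3 shows that $\mathcal H(G)$ is a two-element chain in case (b), and is not directed otherwise.

Suppose $G$ contains an involution $g$. By $(*)$, it fixes no non-zero vector of the translation lattice of $G^+$, so it acts on this lattice as $-I$. Hence $G$ and $G^+$ have the same invariant lines in $V(G)$.

We claim that $G^+$ is not one of the three exceptional groups. If it were, $\mathbb Z^2$ would be characteristic in $G^+$, being the kernel of $G^+\to H_1(G^+;\mathbb R)$. The element $g$ would act by inversion both on $\mathbb Z^2$ and on $G^+/\mathbb Z^2$. This forces $\varphi=\varphi^{-1}$, a contradiction. So there are at least three invariant lines, and $\mathcal H(G)$ is not directed.

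**Case 3: $N$ is a Nil manifold.** Choose a finite-index normal subgroup $\Lambda$ of $G$ that lies in $G^+$ and is a lattice in the Heisenberg group. An automorphism of $\Lambda$ with determinant $\delta$ on $\Lambda/Z(\Lambda)\cong\mathbb Z^2$ acts by $\delta$ on the centre. So it acts by $\delta^2=1$ on $H_3(\Lambda;\mathbb Z)$. Every element of $G$ therefore preserves the orientation of $\widetilde N/\Lambda$, and $G=G^+=\pi_1N$.

The manifold $N$ is Seifert fibred over a closed Euclidean 2-orbifold whose only singularities are cone points. Every homomorphism from a finite-index subgroup of $G$ to $\mathbb R$ kills the powers of the fibre that lie in that subgroup. Hence $V(G)$ is the dual of the two-dimensional representation of the point group of the base.

If the base is $S^2(3,3,3)$, $S^2(2,4,4)$ or $S^2(2,3,6)$, the point group contains a rotation of order at least three. There is then no invariant line, and $\mathcal H(G)$ is a single point by Lemma 5.3. This is case (c).

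The other possible bases are the torus, the Klein bottle, $S^2(2,2,2,2)$ and $\mathbb{RP}^2(2,2)$. Their point groups are diagonalizable over $\mathbb R$, so $\mathcal H(G)$ is not directed.

**Case 4: $N$ is a Sol manifold.** Choose a finite-index normal subgroup $\Lambda=\mathbb Z^2\rtimes_\psi\mathbb Z$ of $G$ inside $G^+$, with $\psi\in SL_2(\mathbb Z)$ hyperbolic. The subgroup $\mathbb Z^2$ is the Fitting subgroup of $\Lambda$, so it is normal in $G$. Every finite-index subgroup of $\Lambda$ has first Betti number one, so $\dim V(G)=1$.

The group $G$ is torsion-free. Indeed, by $(*)$ an involution would act as $-I$ on $\mathbb Z^2$. Since $\psi\ne\psi^{-1}$, it would act trivially on $\Lambda/\mathbb Z^2$. It would then act trivially on $H_3(\Lambda;\mathbb Z)$ and so preserve orientation, contrary to $(*)$. Thus $\widetilde N/G$ is a closed 3-manifold.

Suppose $b_1(G)=0$. A closed non-orientable 3-manifold has $b_1>0$, because its Euler characteristic vanishes. Hence $G=G^+=\pi_1N$. By Lemma 5.3, $\mathcal H(G)$ is a two-element chain. This is case (d).

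Suppose $b_1(G)>0$. The kernel of a surjection $G\to\mathbb Z$ is $\mathbb Z^2$ or the Klein bottle group. The latter has finite outer automorphism group, which would make $G$ virtually abelian. So $G=\mathbb Z^2\rtimes_\varphi\mathbb Z$ with $\varphi\in GL_2(\mathbb Z)$. As $G$ is not virtually nilpotent, the eigenvalues $\lambda_1,\lambda_2$ of $\varphi$ are distinct, real, irrational, and of modulus different from one.

We use the two standard actions on the hyperbolic plane, as in [AR]. Choose non-zero linear forms $u_i$ on $\mathbb R^2$ with $u_i\circ\varphi=\lambda_iu_i$. For $i=1,2$, let $(v,n)\in G$ act on the upper half-plane by
$$(x,y)\mapsto\bigl(\lambda_i^nx+u_i(v),\ |\lambda_i|^ny\bigr).$$
Both actions are isometric. They are cobounded because $u_i(\mathbb Z^2)$ is dense in $\mathbb R$. A bound on the displacement of $(0,1)$ in both actions bounds $n$, $u_1(v)$ and $u_2(v)$, which leaves finitely many elements. By Observation 2.1, $\mathcal H(G)$ is not directed. ∎

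## 6. Proof of Corollary D

**1.** The group contains the fundamental group of a JSJ torus, so it is not word hyperbolic. The manifold is aspherical. If its group were of type (b), (c) or (d), the manifold would be closed with virtually polycyclic fundamental group, and hence geometric. Theorem C now applies.

**2.** Let $G$ be an admissible group, acting on its Bass–Serre tree. We use the following properties from [CK, Section 3]. Edge stabilizers are isomorphic to $\mathbb Z^2$ and are proper subgroups of the vertex stabilizers. Each vertex stabilizer $G_v$ has infinite cyclic centre $Z_v$. For distinct edges $e,e'$ at $v$, the group $Z_v$ has finite index in $G_e\cap G_{e'}$. For an edge $e=[v,v']$, the groups $Z_v$ and $Z_{v'}$ generate a finite-index subgroup of $G_e$, so $Z_v\cap Z_{v'}=1$.

An element fixing a segment of length three with middle edge $e=[v,v']$ therefore has a positive power in $Z_v\cap Z_{v'}$. It is trivial, since $G_e$ is torsion-free. By (F5), $G$ is acylindrically hyperbolic. It contains $\mathbb Z^2$, so Theorem B applies.

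**3.** These groups are acylindrically hyperbolic [Os], and $\operatorname{Out}(F_n)$ contains $\mathbb Z^2$ for $n\ge3$. Apply Theorem B. ∎

## References

- [ABO] C. Abbott, S. Balasubramanya, D. Osin, *Hyperbolic structures on groups*, Algebr. Geom. Topol. 19 (2019).
- [AH] C. Abbott, D. Hume, *Actions of small cancellation groups on hyperbolic spaces*, arXiv:1807.10524.
- [ANR] C. Abbott, H. T. Nguyen, A. J. Rasmussen, *Largest hyperbolic actions of 3-manifold groups*, arXiv:2305.07425.
- [AR] C. Abbott, A. J. Rasmussen, *Largest hyperbolic actions and quasi-parabolic actions in groups*, arXiv:1910.14157.
- [AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-manifold groups*, EMS, 2015.
- [Ba1] S. Balasubramanya, *Acylindrical group actions on quasi-trees*, Algebr. Geom. Topol. 17 (2017).
- [Ba2] S. Balasubramanya, *Finite extensions of $\mathcal H$- and $\mathcal{AH}$-accessible groups*, arXiv:1908.04894.
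- [Be] G. Bergman, *Generating infinite symmetric groups*, Bull. London Math. Soc. 38 (2006).
- [BF] M. Bestvina, K. Fujiwara, *Bounded cohomology of subgroups of mapping class groups*, Geom. Topol. 6 (2002).
- [BS] M. Bonk, O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000).
- [BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
- [CCMT] P.-E. Caprace, Y. Cornulier, N. Monod, R. Tessera, *Amenable hyperbolic groups*, J. Eur. Math. Soc. 17 (2015).
- [CK] C. Croke, B. Kleiner, *The geodesic flow of a nonpositively curved graph manifold*, Geom. Funct. Anal. 12 (2002).
- [Fl] W. Floyd, *Group completions and limit sets of Kleinian groups*, Invent. Math. 57 (1980).
- [Ma] J. F. Manning, *Geometry of pseudocharacters*, Geom. Topol. 9 (2005).
- [MO] A. Minasyan, D. Osin, *Acylindrical hyperbolicity of groups acting on trees*, Math. Ann. 362 (2015); arXiv:1310.6289.
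- [NR] W. Neumann, L. Reeves, *Central extensions of word hyperbolic groups*, Ann. of Math. 145 (1997).
- [Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
- [Sc1] P. Scott, *Compact submanifolds of 3-manifolds*, J. London Math. Soc. 7 (1973).
- [Sc2] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983).
- [TW] B. Tao, R. Wan, *Central extensions and proper actions on products of hyperbolic spaces*, arXiv:2506.04856.
- [WZ] H. Wilton, P. Zalesskii, *Profinite properties of graph manifolds*, Geom. Dedicata 147 (2010).
- [Wo] J. A. Wolf, *Spaces of constant curvature*, 6th ed., AMS Chelsea, 2011.
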